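\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tG}{\tilde G}
\newcommand{\tU}{\tilde U}
\newcommand{\tH}{\tilde H}
\newcommand{\uR}{\underline{R}}
\newcommand{\uF}{\underline{\F}_p}
\newcommand{\uC}{\underline{C}}

\begin{document}
\title[Brown's question for pro-$p$ groups]{Pro-$p$ groups of finite virtual cohomological dimension and Brown's question}
\author{Claude}
\date{Autonomous unpublished manuscript}

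\begin{abstract}
We show that every pro-$p$ group of virtual cohomological dimension $n$ acts with finite stabilizers on an acyclic profinite complex of dimension $n$. For $n=1$ such a complex is a pro-$p$ tree. Thus a question of K.~S.~Brown, whose answer is negative for discrete groups, has a positive answer for pro-$p$ groups. If an open subgroup has finite mod $p$ cohomology, we also obtain a resolution of $\Z_p$ of length $n$ by finitely generated permutation modules with finite stabilizers.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and consider a pro-$p$ group $G$ with an open subgroup of finite cohomological dimension $n$, so that $\vcd G=n$. Serre \cite{S65} proved that $\cd G=n$ when $G$ is torsion free. When $G$ has torsion, $\cd G$ is infinite, and one looks instead for an action of $G$ with finite stabilizers on an $n$-dimensional contractible space.

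A discrete group of virtual cohomological dimension $n$ always acts with finite stabilizers on a contractible complex of some finite dimension \cite{S71}. For $n=1$ the complex can be taken to be a tree, by the work of Karrass, Pietrowski and Solitar \cite{KPS}, Cohen \cite{C} and Scott \cite{Sc}. Brown \cite{B} asked whether dimension $n$ can always be achieved. The strong form of his question also requires the fixed point sets of finite subgroups to be contractible. Leary and Nucinkis \cite{LN} gave counterexamples to the strong form, and Leary and Petrosyan \cite{LP} to the weak form. The strong form fails even when all finite subgroups are elementary abelian $p$-groups \cite[Corollary 1.2]{LP}.

For pro-$p$ groups the case $n=1$ was settled by Herfort and Zalesskii \cite{HZ13} for finitely generated groups and by Zalesskii \cite{Z} in general. Both proofs rest on the theorem of Weiss \cite{W} on permutation lattices. For arbitrary $n$, Symonds \cite{Sy} constructed an algebraic substitute for a finite dimensional contractible space, namely a bounded complex of permutation modules.

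Our main result answers both forms of Brown's question for all pro-$p$ groups. By a \emph{complex} we mean a simplicial profinite space. As in the definition of a pro-$p$ tree, contractibility is replaced by acyclicity over $\F_p$, or equivalently over $\Z_p$. The acyclic complexes of dimension at most $1$ are exactly the pro-$p$ trees.

\begin{thm}\label{main}
Let $G$ be a pro-$p$ group with $\vcd G=n<\infty$. Then $G$ acts with finite stabilizers on an acyclic complex $X$ of dimension $n$, and $X^K$ is acyclic for every finite subgroup $K$ of $G$.
\end{thm}

No finite generation or countability is assumed, and no smaller dimension is possible. For torsion free $G$ this gives Serre's theorem, and for $n=1$ it gives the main theorem of \cite{Z}. Neither result is used in the proof, nor is the theorem of Weiss.

The proof has three steps. First we embed $G$ in a group with finitely many conjugacy classes of finite subgroups, by a variant of the HNN-construction of \cite{HZ07} and \cite[Appendix]{Z}. For such a group the constant coefficient system, in the sense of Bredon, has a minimal projective resolution. The second and central step is that, modulo $p$ and modulo a torsion free open normal subgroup, the sum of each orbit of cells of this resolution is a cycle. This forces its length to be $n$. Finally we pass from the resolution to a complex of the same dimension by an inverse limit construction. The dimensions $1$ and $2$ are not exceptional here, as they are in the Eilenberg--Ganea argument for discrete groups.

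Minimality also controls the number of cells and the dimensions of all the fixed parts.

\begin{thm}\label{resolution}
Let $U$ be an open normal subgroup of a pro-$p$ group $G$ such that $H^*(U,\F_p)$ is finite, and put $n=\cd U$. Then there is an exact sequence of $\Z_p[[G]]$-modules
$$0\to\Z_p[[T_n]]\to\cdots\to\Z_p[[T_0]]\to\Z_p\to0,$$
where each $T_m$ is a finite union of orbits with finite stabilizers. Moreover:
\begin{enumerate}
\item[(i)] for every finite $K\leq G$ the sequence splits over $K$, and the submodules $\Z_p[[T_m^K]]$ form a resolution of $\Z_p$ of length exactly $\cd C_U(K)$;
\item[(ii)] $T_m$ has at most $\sum_{j=m}^n([G:U]-1)^{j-m}\dim H^j(U,\F_p)$ orbits.
\end{enumerate}
\end{thm}

By contrast, a discrete group that virtually has a finite classifying space need not have a cocompact classifying space for proper actions \cite{LN}.

In dimension two the result can be expressed in terms of presentations. For free $U$ the following statement gives \cite[Theorem 1.3]{Z}.

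\begin{thm}\label{presentation}
Let a finite $p$-group $H$ act on a pro-$p$ group $U$ with $\cd U\leq 2$. Then, for some free pro-$p$ group $F$, the action extends to $\tU=U\amalg F$ in such a way that $\tU$ has an aspherical presentation whose generators and relators are permuted by $H$. If $U$ is finitely presented, this presentation can be chosen finite.
\end{thm}

Here a presentation $\tU=F(A)/N$ is \emph{aspherical} if the relators give a basis of $N/N^p[N,N]$ as a free $\F_p[[\tU]]$-module.

The restriction to pro-$p$ groups is essential. For finite extensions of $\widehat\Z$ the dimension required can be arbitrarily large (Proposition \ref{profinite}).

\medskip
{\bf Notation}
\medskip

Subgroups are closed and maps are continuous. Bases of free groups and modules converge to the identity, unless they are given as profinite spaces. The letter $R$ stands for $\F_p$ or $\Z_p$, and $R[[T]]$ is the free profinite $R$-module on a profinite space $T$. We write $T^K$ for the fixed points of $K$ and $I_G$ for the augmentation ideal of $\F_p[[G]]$. The ordered set $\{0,\dots,m\}$ is denoted by $[m]$, and $\delta^i:[m-1]\to[m]$ is the increasing map omitting $i$.

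\section{Preliminaries}

\subsection{Profinite complexes}

\begin{defi}
A \emph{complex} is a simplicial object $X=(X_i,d_j,s_j)$ in the category of profinite spaces. Let $X_i^{\rm deg}\subseteq X_i$ be the closed set of degenerate simplices. We write $\dim X\leq n$ if $X_i=X_i^{\rm deg}$ for all $i>n$. Put
$$C_i(X;R)=R[[X_i]]/R[[X_i^{\rm deg}]],\qquad \partial=\sum_j(-1)^jd_j,$$
and augment this chain complex by $C_{-1}(X;R)=R$. We omit $R$ when $R=\F_p$. The homology of the augmented complex $C_*(X)$ is denoted by $\tH_i(X)$, and $X$ is \emph{acyclic} if $\tH_i(X)=0$ for all $i\geq-1$.
\end{defi}

An acyclic complex is non-empty. Its chain complex over $\Z_p$ is also exact, because multiplication by $p$ is surjective on its homology groups, which are pro-$p$. A complex of dimension at most $1$ is the same thing as a profinite graph $X_1$ with vertex set $s_0X_0$, and acyclicity is then the definition of a pro-$p$ tree \cite{R}.

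A simplex $\sigma$ is degenerate if and only if $\sigma=s_jd_j\sigma$ for some $j$. Hence the $n$-skeleton $\sk_n$ commutes with fixed points and with inverse limits, homology commutes with inverse limits, and $C_*(X^K;R)$ is a subcomplex of $C_*(X;R)$. The Pontryagin dual of $C_i(X)$ is the space of \emph{cochains}, that is, of continuous maps $X_i\to\F_p$ vanishing on $X_i^{\rm deg}$. By the Eilenberg--Zilber theorem, a product of $k$ acyclic complexes of dimension at most $n$ is acyclic, and its dimension is at most $kn$.

The Smith inequality holds with its classical proof (cf.\ \cite[Chapter III]{Br72}).

\begin{lem}\label{smith}
Let a finite $p$-group $K$ act on a finite dimensional complex $X$. Then
$\sum_i\dim\tH_i(X^K)\leq\sum_i\dim\tH_i(X)$. In particular, if $X$ is acyclic, so is $X^K$.
\end{lem}

\begin{proof}
We may assume that the right hand side is finite and, by induction on $|K|$, that $K=\langle c\rangle$ has order $p$. Let $\rho,\rho'$ be $1-c$ and $(1-c)^{p-1}$, in either order, and put $C=C_*(X)$. The sequence
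$$0\to\rho'C\oplus C_*(X^K)\to C\xrightarrow{\ \rho\ }\rho C\to0$$
is exact: in each degree it is an inverse limit of the corresponding sequences for finite pointed $K$-sets, where exactness is checked orbit by orbit. Thus
$$\dim H_i(\rho'C)+\dim\tH_i(X^K)\leq\dim\tH_i(X)+\dim H_{i+1}(\rho C).$$
All terms vanish for large $i$, so all are finite. Add these inequalities, interchanging $\rho$ and $\rho'$ at each step.
\end{proof}

\subsection{Coefficient systems}\label{systems}

Coefficient systems are due to Bredon \cite{Br67}; see \cite{L} for infinite discrete groups and \cite{Sy} for profinite groups. We need them only for pro-$p$ groups $G$ satisfying the following condition.

\smallskip
\noindent$(*)$ \emph{$G$ has a torsion free open normal subgroup $U$, and finitely many conjugacy classes of finite subgroups.}
\smallskip

Let $K_1,\dots,K_t$ represent these classes. The orbits $G/K$ with $K$ finite form a category with profinite morphism spaces $\Map_G(G/K,G/L)=(G/L)^K$. A \emph{coefficient system} is a continuous contravariant functor $G/K\mapsto M(K)$ from this category to profinite $R$-modules. Equivalently, it is a profinite module over the profinite ring $\bigoplus_{i,j}R[[\Map_G(G/K_i,G/K_j)]]$. Exactness is checked at each $K$. For torsion free $G$ a coefficient system is just an $R[[G]]$-module.

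Projectivity can be tested on epimorphisms of finite modules \cite[\S5.4]{RZ}. So products of projectives, and inverse limits of projectives along epimorphisms, are projective.

A profinite $G$-space $T$ gives a system $\uR[[T]]:K\mapsto R[[T^K]]$. A point gives the constant system $\uR$, and a $G$-complex $X$ gives systems $\uC_i(X;R):K\mapsto C_i(X^K;R)$. For finite $L$ put $P_L=\uR[[G/L]]$. Then $\Hom(P_L,M)=M(L)$, so $P_L$ is projective.

\begin{lem}\label{projective}
Let $G$ satisfy $(*)$, let $T$ be a profinite $G$-space with finite stabilizers and let $A\subseteq T$ be closed and invariant. Then $\uR[[T]]/\uR[[A]]$ is projective. In particular, $\uC_i(X;R)$ is projective for $i\geq0$ if $G$ acts on the complex $X$ with finite stabilizers.
\end{lem}

\begin{proof}
Since $U$ acts freely, the stabilizer $G_x$ maps isomorphically onto the stabilizer of $Ux$ in the finite group $G/U$. So the sets $A\cup\{x: |G_x|\geq k\}$ are closed. Filtering by them, we may assume that all stabilizers in $T\setminus A$ have the same order $k$.

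The system $\uR[[T]]/\uR[[A]]$ is the inverse limit of its quotients $\uR[[Z]]$, where $Z$ runs through the invariant clopen subsets of $T$ disjoint from $A$. Such a $Z$ is the disjoint union of the closed sets $GZ^{K_i}$ with $|K_i|=k$. The group $N_G(K_i)/K_i$ acts freely on $Z^{K_i}$, so there is a closed transversal $Y_i$ \cite[Lemma 5.6.5]{RZ}. The map $G/K_i\times Y_i\to GZ^{K_i}$ is a continuous bijection, hence a homeomorphism. As $R[[Y_i]]$ is a product of copies of $R$, the system $\uR[[Z]]$ is a product of copies of the $P_{K_i}$.
\end{proof}

Let $S_L$ be the system with value $\F_p$ on the conjugates of $L$ and $0$ elsewhere, isomorphisms of orbits acting as the identity. Every non-zero system $M$ maps onto some $S_L$: take $L$ of maximal order with $M(L)\neq0$, and a non-zero homomorphism $M(L)\to\F_p$ invariant under the pro-$p$ group $N_G(L)$.

Let $\rad M$ be the intersection of the kernels of all morphisms from $M$ to the systems $S_L$. On $M/\rad M$ the non-invertible maps of orbits act as zero, and $(M/\rad M)(L)$ is a profinite $\F_p$-vector space with trivial action of $N_G(L)$. We have $P_L/\rad P_L=S_L$, the quotient map at $L$ being the augmentation modulo $p$.

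Lift a basis of each $(M/\rad M)(K_i)$ to a family in $M(K_i)$ converging to $0$. These elements define a morphism from a product of copies of the $P_{K_i}$ to $M$, which is an isomorphism modulo radicals. Its cokernel maps onto no $S_L$, so it is surjective, and its kernel lies in the radical. We call it a \emph{projective cover}.

Iterating, we obtain a \emph{minimal resolution} $(D_*,d)$ of $\uR$: each $D_m$ is a product of systems $P_L$, and $dD_m\subseteq\rad D_{m-1}$. Then $\Ext^m(\uR,S_L)=\Hom(D_m,S_L)$. Hence $D_*$ is no longer than any other projective resolution of $\uR$.

\section{From resolutions to complexes}

In this section $R=\F_p$ and $n\geq1$. We use a profinite form of the classical method of killing homotopy groups. For graphs it amounts to passing to the mod $p$ homology cover.

Let $X$ be a complex with $\dim X\leq n$, and let $M=\tH_n(X)\subseteq C_n(X)$ be its space of $n$-cycles. Suppose we are given a linear retraction $\pi:C_n(X)\to M$ and a surjection of pointed profinite spaces $\beta:(B,*)\to(M,0)$.

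Define a complex $W$ as follows. An $m$-simplex is a pair $(\sigma,b)$, where $\sigma\in X_m$ and $b$ assigns an element $b(\alpha)\in B$ to each monotone map $\alpha:[n-1]\to[m]$. We require that $b(\alpha)=*$ when $\alpha$ is not injective, and that
$$\sum_{i=0}^n(-1)^i\beta(b(\theta\delta^i))=\pi(\theta^*\sigma)$$
for every monotone $\theta:[n]\to[m]$. The simplicial operators act on $b$ by composition. For non-injective $\theta$ both sides vanish automatically. Therefore $W_m=X_m$ for $m<n-1$, while $W_{n-1}=X_{n-1}\times B$ and
$$W_n=\Big\{(\sigma,b_0,\dots,b_n)\in X_n\times B^{n+1}:\ \sum_i(-1)^i\beta(b_i)=\pi(\sigma)\Big\},$$
with $d_i(\sigma,b_0,\dots,b_n)=(d_i\sigma,b_i)$. Put $X(\pi,\beta)=\sk_nW$, and let $q:X(\pi,\beta)\to X$ be the projection.

\begin{lem}\label{killing}
Suppose $\tH_i(X)=0$ for $i<n$, and put $X'=X(\pi,\beta)$. Then $\tH_i(X')=0$ for $i<n$, and $q$ induces the zero map on $\tH_n$.
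\end{lem}

\begin{proof}
Define $\gamma:C_{n-1}(X')\to M$ by $\gamma(\tau,b)=\beta(b)$. Then $\pi q=\gamma\partial$ on $C_n(X')$. So for an $n$-cycle $z$ we have $qz=\pi qz=0$.

The map $q$ is bijective on chains of degree less than $n-1$ and surjective in degree $n-1$. Hence $\tH_i(X')=0$ for $i<n-1$. It remains to show that every cocycle $f:X_{n-1}\times B\to\F_p$ is a coboundary. For $n=1$ this means that $f$ is constant.

Evaluating $f$ on the boundary of $(s_0\tau,b_0,b_1,*,\dots,*)$ shows that $f(\tau,b_0)=f(\tau,b_1)$ whenever $\beta(b_0)=\beta(b_1)$. So we may regard $f$ as a continuous function on $X_{n-1}\times M$. The cocycle condition says that, for every $\sigma\in X_n$, degenerate or not,
\begin{equation}\label{cocycle}
\sum_i(-1)^if(d_i\sigma,m_i)=0\quad\text{whenever}\quad\sum_i(-1)^im_i=\pi(\sigma).
\end{equation}

Suppose first that
\begin{equation}\label{affine}
f(\tau,m)=f_0(\tau)+\lambda(m)\quad\text{with $\lambda:M\to\F_p$ additive.}
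\end{equation}
Then $f_0$ is a cochain on $X$, and \eqref{cocycle} gives $f_0\partial+\lambda\pi=0$ on $C_n(X)$. Restricting to $M$ we get $\lambda=0$. So $f_0$ is a cocycle on $X$, hence a coboundary, and $f=q^*f_0$ is a coboundary too.

Let $n=1$. The pro-$p$ group $M$ acts by translation on the discrete space of solutions of \eqref{cocycle}. If the quotient of this space by the constants were non-zero, it would contain a non-zero fixed vector. Such a vector is represented by a non-constant $f$ of the form \eqref{affine}, which we have just excluded.

Let $n\geq2$. We show that every cocycle has the form \eqref{affine}. Put $\lambda_\tau(m)=f(\tau,m)-f(\tau,0)$. Applying \eqref{cocycle} to $s_0\tau$ and $(m,m+m',m',0,\dots,0)$, we see that $f(\tau,m+m')-f(\tau,m)$ does not depend on $m$. So $\lambda_\tau$ is additive. In \eqref{cocycle} we may add the same element to $m_i$ and $m_{i+1}$. Hence all the faces $\tau$ of a given $n$-simplex have the same $\lambda_\tau$.

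In particular $\lambda_\tau=\lambda_{s_0d_{n-1}\tau}$, because both simplices are faces of $s_0\tau$. Applying $s_0d_{n-1}$ to $\tau$ a total of $n-1$ times gives the totally degenerate simplex on the initial vertex $v$ of $\tau$. So $\lambda_\tau=\lambda_v$ depends only on $v$. Given an edge $e$, let $\sigma\in X_n$ be its degeneracy along the map $[n]\to[1]$ that sends only $0$ to $0$. The initial vertices of $d_0\sigma$ and $d_1\sigma$ are the two ends of $e$. Thus, for each $m$, the continuous function $v\mapsto\lambda_v(m)$ is a $0$-cocycle. It is constant because $\tH_0(X)=0$, and \eqref{affine} follows.
\end{proof}

\begin{prop}\label{realization}
Let $G$ satisfy $(*)$, and suppose $\uF$ has projective dimension at most $n$, where $n\geq1$. Then $G$ acts with finite stabilizers on a complex $X$ of dimension at most $n$ such that $X^K$ is acyclic for every finite $K\leq G$.
\end{prop}

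\begin{proof}
Call a $G$-complex $X$ \emph{good} if its stabilizers are finite, $\dim X\leq n$, and $\tH_i(X^K)=0$ for all $i<n$ and all finite $K$. To get one, put $S=\bigsqcup_iG/K_i$ and let $E$ be the complex with $E_m=S^{m+1}$, whose operators omit and repeat coordinates. Any point of $S^K$ gives a contraction of $E^K$, so $\sk_nE$ is good.

Let $X$ be good. By Lemma \ref{projective}, $\uC_*(X)$ is the beginning of a projective resolution of $\uF$. So the image of $\uC_n(X)\to\uC_{n-1}(X)$ is projective, and $\uC_n(X)$ retracts onto the subsystem $M:K\mapsto\tH_n(X^K)$. Thus there is a $G$-equivariant retraction $\pi:C_n(X)\to M(1)$ that maps $C_n(X^K)$ onto $M(K)$ for every finite $K$. Put
$$B=\{*\}\sqcup\bigsqcup_i\big(G/K_i\times M(K_i)\big),\qquad\beta(*)=0,\quad\beta(gK_i,m)=gm.$$
Let $G$ fix $*$ and act on the first coordinates. Since $K_i$ acts trivially on $M(K_i)$, the map $\beta:B\to M(1)$ is well defined and equivariant. The set $\beta(B^K)$ is the union of the $M(L)$ with $L\geq K$ finite, so it equals $M(K)$.

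Now $G$ acts on $X'=X(\pi,\beta)$ and $q$ is equivariant, so the stabilizers are finite. The complex $(X')^K$ is obtained from $X^K$ by the same construction, using the restrictions $C_n(X^K)\to M(K)$ and $B^K\to M(K)$. By Lemma \ref{killing}, $X'$ is good and $\tH_n((X')^K)\to\tH_n(X^K)$ is zero for every finite $K$.

Repeating the construction gives a tower $X\leftarrow X'\leftarrow X''\leftarrow\cdots$ of good complexes. Its inverse limit is good, and the fixed complex of each finite subgroup has $\tH_n=0$.
\end{proof}

\section{The structure of the minimal resolution}

Throughout this section $G$ satisfies $(*)$ with $\cd U<\infty$, and $D_*$ is a minimal resolution of $\uR$. We begin with Serre's product construction \cite{S71}.

\begin{lem}\label{bounded}
The resolution $D_*$ has finite length.
\end{lem}

\begin{proof}
By Proposition \ref{realization} applied to $U$, the group $U$ acts freely on a finite dimensional acyclic complex $Y$. Let $X_m$ be the space of maps $\varphi:G\to Y_m$ with $\varphi(ux)=u\varphi(x)$ for $u\in U$, and let $G$ act by $(g\varphi)(x)=\varphi(xg)$. Then $X\cong Y^{[G:U]}$ is finite dimensional. Evaluation at $1$ is $U$-equivariant, so $U$ acts freely on $X$ and the stabilizers in $G$ are finite.

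For finite $K$, the group $U\times K$ acts freely on $G$ by left and right multiplication, because $U$ is torsion free. So $X^K\cong Y^{|U\backslash G/K|}$ is acyclic. By Lemma \ref{projective}, $\uC_*(X;R)$ is a projective resolution of $\uR$ of finite length.
\end{proof}

Fix a finite subgroup $K$ and put $V=C_U(K)$. For a system $M$ put
$$\bar M=\F_p\,\hat\otimes_{R[[V]]}M(K).$$
This functor commutes with products. If $x$ and $ux$ are $K$-fixed points of $G/L$, with $u\in U$, then $kuk^{-1}x=ux$ for all $k\in K$, and so $u\in V$. Hence $V\backslash(G/L)^K$ embeds in the finite set $U\backslash G/L$, and
$$\bar P_L=\F_p[V\backslash(G/L)^K]$$
is finite dimensional. Let $z_L\in\bar P_L$ be the sum of all the elements of $V\backslash(G/L)^K$. It is non-zero if $P_L(K)\neq0$.

\begin{lem}\label{orbit sum}
For every factor $P_L$ of $D_m$, the element $z_L$ is a cycle of the unaugmented complex $\bar D_*$.
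\end{lem}

\begin{proof}
We may assume $m\geq1$. Let $\varphi:P_L\to P_{L'}$ be the component of $d$ at a factor $P_{L'}$ of $D_{m-1}$. We must show that $\bar\varphi(z_L)=0$. The morphism $\varphi$ corresponds to an element $\mu\in R[[\Map_G(G/L,G/L')]]$. We may assume that $L$ is conjugate into $L'$, since otherwise $\mu=0$. We claim that
\begin{equation}\label{degree}
\bar\varphi(z_L)=\varepsilon(\mu)\,\frac{|L'|}{|L|}\,z_{L'},
\end{equation}
where $\varepsilon$ is the augmentation.

Both sides make sense for arbitrary $\mu$, and are linear and continuous in $\mu$. So it suffices to treat a single $G$-map $\alpha:G/L\to G/L'$. Let $y\in(G/L')^K$. As $V$ acts freely, the number of $V$-orbits of $(G/L)^K$ lying over $Vy$ is $|\alpha^{-1}(y)^K|$. Since $K$ is a $p$-group, this number is congruent modulo $p$ to $|\alpha^{-1}(y)|=|L'|/|L|$. This proves \eqref{degree}.

If $|L'|>|L|$, then $p$ divides $|L'|/|L|$. If $|L'|=|L|$, then $L$ and $L'$ are conjugate. By minimality the composite $P_L\to P_{L'}\to S_{L'}$ is zero, which says that $p$ divides $\varepsilon(\mu)$. In both cases $\bar\varphi(z_L)=0$.
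\end{proof}

\begin{thm}\label{length}
\begin{enumerate}
\item[(i)] For every finite $K\leq G$, the largest $m$ with $D_m(K)\neq0$ is $\cd C_U(K)$. In particular $D_*$ has length $n=\cd U$.
\item[(ii)] If the numbers $b_j=\dim H^j(U,\F_p)$ are finite, then $D_m$ has at most $\sum_{j=m}^n([G:U]-1)^{j-m}b_j$ factors $P_L$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The group $V$ acts freely on each $(G/L)^K$. So $D_*(K)$ is a resolution of $R$ by projective $R[[V]]$-modules, and $\bar D_*$ computes $H_*(V,\F_p)$. By Lemma \ref{bounded} there is a largest $m$ with $D_m(K)\neq0$, and clearly $\cd V\leq m$.

Choose a factor $P_L$ of $D_m$ with $P_L(K)\neq0$. By Lemma \ref{orbit sum}, $z_L$ is a non-zero cycle. Since $\bar D_{m+1}=0$, we get $H_m(V,\F_p)\neq0$, so $m\leq\cd V$. The last assertion is the case $K=1$, because $P_L(1)\neq0$ for all $L$.

(ii) Take $K=1$, and let $c_m$ be the number of factors of $D_m$. The elements $z_L$ give $c_m$ independent cycles in $\bar D_m$. Each factor $\bar P_L$ of $\bar D_{m+1}$ has dimension at most $[G:U]$ and contains the non-zero cycle $z_L$. So the boundaries in $\bar D_m$ have dimension at most $([G:U]-1)c_{m+1}$, and
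$$c_m\leq b_m+([G:U]-1)c_{m+1}.$$
As $c_{n+1}=0$, the bound follows by descending induction.
\end{proof}

\section{Actions with finite stabilizers}

We can now prove Theorem \ref{main}, together with the fact that its dimension is optimal.

\begin{thm}\label{action}
Let $G$ be a pro-$p$ group with $\vcd G=n<\infty$. Then $n$ is the least dimension of an acyclic complex $X$ on which $G$ acts with finite stabilizers. For such an $X$ of dimension $n$, the complex $X^K$ is acyclic for every finite $K\leq G$.
\end{thm}

\begin{proof}
Choose an open normal subgroup $U$ with $\cd U=n$. If $G$ acts with finite stabilizers on an acyclic complex $X$, then $U$ acts freely. By Lemma \ref{projective}, $C_*(X)$ is a projective resolution of $\F_p$ over $\F_p[[U]]$, so $\dim X\geq n$.

If $n=0$, then $G$ is finite and we take a point. Let $n\geq1$. By Lemma \ref{embedding} of the Appendix, $G$ embeds in a group $\tG=\tU\rtimes H$ satisfying $(*)$, with $H$ finite and $\cd\tU\leq n$. By Theorem \ref{length} the constant system $\uF$ of $\tG$ has projective dimension at most $n$. Proposition \ref{realization} gives an action of $\tG$, and hence of $G$, with finite stabilizers on an acyclic complex of dimension at most $n$. The last assertion is Lemma \ref{smith}.
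\end{proof}

The next proposition shows that the theorem does not extend to profinite groups, even to virtually free ones.

\begin{prop}\label{profinite}
For every $r\geq1$ there is a profinite group $G=\widehat\Z\rtimes C_p^r$ such that every acyclic complex on which $G$ acts with finite stabilizers has dimension at least $r$.
\end{prop}

\begin{proof}
Choose distinct primes $\ell_1,\dots,\ell_r$ congruent to $1$ modulo $p$. Let the $i$-th factor $C_p$ act faithfully on $\Z_{\ell_i}$ and trivially on the other Sylow subgroups of $\widehat\Z$. Let $X$ be a complex as in the statement. We may assume that it is finite dimensional.

Let $Y$ be the quotient of $X$ by $\prod_i\ell_i\Z_{\ell_i}$. This group has order prime to $p$, so taking its coinvariants is exact and $Y$ is acyclic. The finite group $\prod_i(C_{\ell_i}\rtimes C_p)$ acts on $Y$, and each $C_{\ell_i}$ acts freely. Let $Y'$ be the union of the subcomplexes $Y^C$, where $C$ runs through the subgroups of order $p$ of the $r$ factors $C_{\ell_i}\rtimes C_p$.

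Two distinct such subgroups in the same factor generate that factor, so their fixed complexes are disjoint. Subgroups from different factors generate a $p$-group, so their fixed complexes have acyclic intersection by Lemma \ref{smith}. By the Mayer--Vietoris spectral sequence, $Y'$ has the homology of the nerve of this finite cover. The nerve is the join of $r$ sets of sizes $\ell_1,\dots,\ell_r$. Hence $H_r(Y,Y')\cong\tH_{r-1}(Y')\neq0$, and $\dim X\geq\dim Y\geq r$.
\end{proof}

\section{Permutation resolutions and presentations}

The following finiteness statement is known (cf.\ \cite{Sy}). We include a proof, since it follows quickly from Theorem \ref{action}.

\begin{lem}\label{classes}
If a pro-$p$ group $G$ has an open normal subgroup $U$ with $H^*(U,\F_p)$ finite, then $G$ satisfies $(*)$.
\end{lem}

\begin{proof}
The group $U$ has finite cohomological dimension, so it is torsion free. Take $X$ as in Theorem \ref{action} and put $Y=U\backslash X$. Then $G/U$ acts on $Y$, and $H_*(Y)=H_*(U,\F_p)$ is finite.

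Fix $Q\leq G/U$. Let $\Sigma$ be the profinite space of homomorphisms $j:Q\to G$ lifting the inclusion, with $U$ acting by conjugation. Since $U$ acts freely on $X$, a simplex of $X$ lying over $Y^Q$ is fixed by $j(Q)$ for exactly one $j\in\Sigma$. This assignment has closed graph, so it is continuous. It induces a map $Y_0^Q\to U\backslash\Sigma$ which takes the same value at the two ends of each edge of $Y^Q$. The map is onto because $X^{j(Q)}\neq\emptyset$ for every $j$.

Thus $H_0(Y^Q)$, which is finite by Lemma \ref{smith}, maps onto $\F_p[[U\backslash\Sigma]]$. So $U\backslash\Sigma$ is finite. Every finite subgroup of $G$ is of the form $j(Q)$ for one of the finitely many $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resolution}]
By Lemma \ref{classes} we may form a minimal resolution $D_*$ with $R=\Z_p$. By Theorem \ref{length} it has length $n$, and $D_m=\uR[[T_m]]$, where $T_m$ is a finite union of orbits satisfying (ii). The required sequence is $D_*(1)$. Its subcomplex $D_*(K)$ is a resolution of length $\cd C_U(K)$.

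Finally, regard the $D_m$ as coefficient systems for the finite group $K$. They are projective by Lemma \ref{projective}, and so is $\uR=\uR[[K/K]]$. Hence the resolution splits, and evaluating at the trivial subgroup gives a splitting over $\Z_p[K]$.
\end{proof}

For Theorem \ref{presentation} we use the relation module sequence \cite[\S5]{Bru}. Let $\phi:F(A)\to V$ be an epimorphism from a free pro-$p$ group, with kernel $N$. Then
\begin{equation}\label{fox}
0\to N/N^p[N,N]\xrightarrow{\ \Delta\ }\prod_{a\in A}\F_p[[V]]e_a\to I_V\to0
\end{equation}
is exact. Here $e_a\mapsto\phi(a)-1$, and $\Delta$ is the derivation of $F(A)$ with $\Delta(a)=e_a$.

\begin{proof}[Proof of Theorem \ref{presentation}]
Apply Lemma \ref{embedding} to $U\rtimes H$. It extends the action of $H$ to $\tU=U\amalg F$ so that $\cd\tU\leq2$ and every finite subgroup of $\tG=\tU\rtimes H$ is conjugate into $H$. We choose the representatives $K_i$ inside $H$ and build a minimal resolution for $\tG$ over $\F_p$. For $Q,L\leq H$, the bijection $\tU\times H/L\to\tG/L$, $(u,hL)\mapsto uhL$, gives
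\begin{equation}\label{fixed}
(\tG/L)^Q=\tU^Q\times(H/L)^Q.
\end{equation}

The augmentation $D_0=P_H\to\uF$ is a projective cover. By \eqref{fixed} its kernel $I$ satisfies $I(Q)=I_{\tU^Q}$. Since $\tU^Q$ acts trivially on $(I/\rad I)(Q)$, the map $u\mapsto u-1$ is an epimorphism of groups $\tU^Q\to(I/\rad I)(Q)$. So a projective cover $D_1=\prod_jP_{L_j}\to I$ can be defined by elements $u_j-1$, where $L_j\leq H$ and the $u_j\in\tU^{L_j}$ converge to $1$.

Let $A=\bigsqcup_jH/L_j$, and define an $H$-equivariant homomorphism $\phi:F(A)\to\tU$ by $\phi(hL_j)=hu_jh^{-1}$. By \eqref{fixed}, $D_1(Q)$ is the free $\F_p[[\tU^Q]]$-module with basis $\{e_a:a\in A^Q\}$, and $de_a=\phi(a)-1$. Since $D_1(Q)\to I(Q)$ is onto, $\phi$ maps $F(A^Q)$ onto $\tU^Q$. In particular $\phi$ is onto.

Put $N=\ker\phi$ and $Z=\ker(D_1\to D_0)$. The derivation $\Delta:F(A)\to D_1(1)$ is $H$-equivariant. By \eqref{fox} for $F(A^Q)\to\tU^Q$, it restricts to an epimorphism of groups $N\cap F(A^Q)\to Z(Q)$. So a projective cover $D_2=\prod_kP_{Q_k}\to Z$ can be defined by elements $\Delta(r_k)$, where $Q_k\leq H$ and the $r_k\in N\cap F(A^{Q_k})$ converge to $1$.

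By Theorem \ref{length}, $D_3=0$. Hence $D_2(1)\cong Z(1)\cong N/N^p[N,N]$. The module $D_2(1)$ is free over $\F_p[[\tU]]$ on $\bigsqcup_kH/Q_k$, and the basis element $hQ_k$ corresponds to $h(r_k)$. Thus the elements $h(r_k)$ generate $N$ as a normal subgroup, and they are the relators of an aspherical presentation permuted by $H$.

If $U$ is finitely presented, then $H^*(U,\F_p)$ is finite. By Lemmas \ref{classes} and \ref{embedding}, $F$ can be taken of finite rank. Then $H^*(\tU,\F_p)$ is finite, and Theorem \ref{length}(ii) shows that there are finitely many $u_j$ and $r_k$.
\end{proof}

\section{Appendix}

We prove the embedding used above. The idea of adjoining stable letters that conjugate all finite subgroups into a single one comes from \cite{HZ07} and \cite[Appendix]{Z}. Of the preceding results only Lemma \ref{smith} is needed.

\begin{lem}\label{embedding}
Let $U$ be an open normal subgroup of a pro-$p$ group $G$ with $\cd U<\infty$, and put $H=G/U$. Then the inclusion of $U$ in $\tU=U\amalg F$, for a suitable free pro-$p$ group $F$, extends to an embedding of $G$ in a semidirect product $\tG=\tU\rtimes H$ such that:
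\begin{enumerate}
\item[(i)] $\cd\tU\leq\max(\cd U,1)$;
\item[(ii)] every finite subgroup of $\tG$ is conjugate into $H$.
\end{enumerate}
If $G=U\rtimes H$, the embedding can be chosen to be the identity on $H$. If $G$ satisfies $(*)$, then $F$ can in addition be chosen of finite rank.
\end{lem}

\begin{proof}
Choose a profinite $G$-space $S$ on which $U$ acts freely and in which every finite subgroup has a fixed point. The space of $U$-equivariant maps $G\to U$ has these properties, by the argument of Lemma \ref{bounded}. If $(*)$ holds, take $S=\bigsqcup_iG/K_i$ instead. Let $T\subseteq S$ be a closed transversal for $U$ and let $t_0\in T$. In the split case, translate $T$ so that $t_0$ can be chosen fixed by $H$.

Let $\tU$ be the universal pro-$p$ group with a continuous map $S\times S\to\tU$, $(s,s')\mapsto\langle s,s'\rangle$, satisfying
$$\langle us,us'\rangle=\langle s,s'\rangle\quad(u\in U),\qquad\langle s,s'\rangle\langle s',s''\rangle=\langle s,s''\rangle.$$
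Let $F$ be the free pro-$p$ group on the pointed space $(T,t_0)$. Then $\tU\cong U\amalg F$. Mutually inverse homomorphisms are given by $\langle ut,u't'\rangle\mapsto t^{-1}u^{-1}u't'$ in one direction, and by $u\mapsto\langle t_0,ut_0\rangle$, $t\mapsto\langle t_0,t\rangle$ in the other.

Put $\Lambda=\F_p[[\tU]]$. A derivation of a free product can be prescribed independently on the factors, so
\begin{equation}\label{augmentation}
I_{\tU}=\Lambda I_U\oplus\Lambda[[T,t_0]].
\end{equation}
The first summand is induced from $I_U$. The second is the free module on the pointed space $(T,t_0)$, embedded by $t\mapsto t-1$. This proves (i).

Since $U$ is normal, the diagonal action of $G$ on $S\times S$ preserves the defining relations. It induces an action of $H$ on $\tU$, and we put $\tG=\tU\rtimes H$. Write $\bar g$ for the image of $g\in G$ in $H$, and define
$$c(s)=\langle t_0,s\rangle,\qquad\iota(g)=c(gt_0)\bar g.$$
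The relations give
\begin{equation}\label{conjugation}
\iota(g)c(s)=c(gs)\bar g\qquad(g\in G,\ s\in S).
\end{equation}
Hence $\iota$ is a homomorphism. It is the inclusion on $U$ and induces the identity on $H$, so it is injective. In the split case $\iota(h)=h$ for $h\in H$. We identify $G$ with its image. By \eqref{conjugation}, a finite subgroup $K$ of $G$ fixing $s$ satisfies $c(s)^{-1}Kc(s)\leq H$.

It remains to show that every finite subgroup of $\tG$ is conjugate into $G$ or into $H$. Let $\Gamma$ be the profinite $\tG$-graph with vertex space $\tG/G\sqcup\tG/H$ and edge space $\tG\times_GS$, in which the edge $(x,s)$ joins $xG$ to $xc(s)H$. It is well defined by \eqref{conjugation}.

As $\tU$-spaces, the vertex space is $\tU/U\sqcup\tU$ and the edge space is $\tU\times T$, with $(x,t)$ joining $xU$ to $xt$. The edges $(x,t_0)$ and their boundaries span an exact subcomplex of $C_*(\Gamma)$. The quotient by this subcomplex is
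$$0\to\Lambda[[T,t_0]]\to\F_p[[\tU/U]]\to\F_p\to0,\qquad t\mapsto tU-U,$$
which is exact by \eqref{augmentation}. So $\Gamma$ is a pro-$p$ tree. By Lemma \ref{smith} every finite subgroup of $\tG$ fixes a vertex of $\Gamma$, and (ii) follows.
\end{proof}

\begin{thebibliography}{HZ13}

\bibitem[Br67]{Br67} G.~E. Bredon, \emph{Equivariant cohomology theories}, Lecture Notes in Math. 34, Springer, 1967.

\bibitem[Br72]{Br72} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[B]{B} K.~S. Brown, Groups of virtually finite dimension, in \emph{Homological group theory}, London Math. Soc. Lecture Note Ser. 36, 1979, 27--70.

\bibitem[Bru]{Bru} A. Brumer, Pseudocompact algebras, profinite groups and class formations, \emph{J. Algebra} 4 (1966), 442--470.

\bibitem[C]{C} D.~E. Cohen, Groups with free subgroups of finite index, in \emph{Conference on group theory}, Lecture Notes in Math. 319, Springer, 1973, 26--44.

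\bibitem[HZ07]{HZ07} W. Herfort and P.~A. Zalesskii, Profinite HNN-constructions, \emph{J. Group Theory} 10 (2007), 799--809.

\bibitem[HZ13]{HZ13} W. Herfort and P.~A. Zalesskii, Virtually free pro-$p$ groups, \emph{Publ. Math. IH\'ES} 118 (2013), 193--211.

\bibitem[KPS]{KPS} A. Karrass, A. Pietrowski and D. Solitar, Finite and infinite cyclic extensions of free groups, \emph{J. Austral. Math. Soc.} 16 (1973), 458--466.

\bibitem[LN]{LN} I.~J. Leary and B.~E.~A. Nucinkis, Some groups of type $VF$, \emph{Invent. Math.} 151 (2003), 135--165.

\bibitem[LP]{LP} I.~J. Leary and N. Petrosyan, On dimensions of groups with cocompact classifying spaces for proper actions, \emph{Adv. Math.} 311 (2017), 730--747.

\bibitem[L]{L} W. L\"uck, \emph{Transformation groups and algebraic $K$-theory}, Lecture Notes in Math. 1408, Springer, 1989.

\bibitem[R]{R} L. Ribes, \emph{Profinite graphs and groups}, Springer, 2017.

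\bibitem[RZ]{RZ} L. Ribes and P.~A. Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem[Sc]{Sc} G.~P. Scott, An embedding theorem for groups with a free subgroup of finite index, \emph{Bull. London Math. Soc.} 6 (1974), 304--306.

\bibitem[S65]{S65} J.-P. Serre, Sur la dimension cohomologique des groupes profinis, \emph{Topology} 3 (1965), 413--420.

\bibitem[S71]{S71} J.-P. Serre, Cohomologie des groupes discrets, in \emph{Prospects in mathematics}, Ann. of Math. Studies 70, 1971, 77--169.

\bibitem[Sy]{Sy} P. Symonds, Permutation complexes for profinite groups, \emph{Comment. Math. Helv.} 82 (2007), 1--37.

\bibitem[W]{W} A. Weiss, Rigidity of $p$-adic $p$-torsion, \emph{Ann. of Math.} 127 (1988), 317--332.

\bibitem[Z]{Z} P.~A. Zalesskii, Infinitely generated virtually free pro-$p$ groups and $p$-adic representations, arXiv:1810.00638.

\end{thebibliography}

\end{document}
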